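\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Sb}{\bar S}
\newcommand{\Tb}{\bar T}
\newcommand{\ep}{\epsilon}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}. }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}. }
\newcommand{\rems}{\par\medskip\noindent{\it Remarks}.\par}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{The Range of Granger-Geweke Causality Measures\\ under Filtering and Downsampling}
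\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interacting time series are often recorded through unknown filters and at a rate far below that of their dynamics. Both operations are known to distort Granger causality (GC) and Geweke's measures of its strength (GEMs). The size of the possible distortion has been studied mainly through examples.

We determine it for stationary state space models of any dimension. Firstly we find the set of GEMs that filtering can produce from a given model. Secondly, given the whole spectrum of the filtered, downsampled series, we find the set of possible GEMs of the underlying series. Thirdly we find all constraints linking the GEMs at two sampling rates. Each set is explicit and each of its interior points is attained exactly.

We also show that downsampling can reverse a strongly unidirectional relation, which corrects a theorem of Solo. For sampling multiples $m\geq3$, every observed model comes from an exactly unidirectional one, in whichever direction we please. For $m=2$ this is false.
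\end{abstract}

\section{Introduction}

Granger causality \cite{GRAN69}, \cite{SIMS72} was made quantitative by Geweke \cite{GEWK82}. He split the total linear dependence of two vector time series into two directed parts and an instantaneous part. These measures can be computed reliably from a state space model \cite{SOLO15}, \cite{BS15}. In applications such as functional magnetic resonance imaging, however, the series of interest are filtered and then downsampled before they are seen.

Solo \cite{SOLO15} posed two questions about this situation. The \underline{forward} question asks which causal relations survive. The \underline{reverse} question asks what the recorded series reveal about the underlying ones. His Theorem VI shows that minimum phase filters preserve the GEMs, while other filters in general do not. His Theorem VII asserts that downsampling preserves strong non-causality but not weak non-causality. He treats the reverse question by numerical examples.

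The effect of minimum phase filtering is also discussed in \cite{GEWK82}, \cite{BS11}, and \cite{NOV23} examines when hemodynamic filters are minimum phase. The closest later work is that of Anderson, Deistler and Dufour \cite{ADD19}. They study when noise, filtering and downsampling create spurious causality, and they find filters that remove causality. Spurious causality due to sampling goes back to \cite{SIMS71}; for the instantaneous kind see \cite{BRSW02}. Barnett and Seth \cite{BS17} compute the GEM as a function of the sampling interval in a delay model. Positive answers to the reverse question have been obtained for non-Gaussian first order autoregressions \cite{GONG15}, \cite{TANK19}. We know of no work that determines the set of possible GEMs.

That is our aim here. The main tool is a sharp inequality between the GEMs and the canonical coherences (Theorem I). It gives the range of the GEMs under filtering (Theorem II). Combined with a water-filling argument it answers the reverse question (Theorem IV, our main result) and gives the joint range of the GEMs at two sampling rates (Theorem V). Exact non-causality lies on the boundary of these sets and needs separate arguments (Theorems III and VI). Throughout, only second order properties are used and no bound is placed on the state dimension.

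Section 2 collects background. Section 3 gives the inequality and its extremal models. Section 4 treats filtering, section 5 the forward question and section 6 the reverse question. Section 7 concludes. Two calculations are placed in appendices.

\subsection{Acronyms and Notation}

As in \cite{SOLO15}, dn-wgc (dn-sgc) means does not weakly (strongly) Granger cause, and $L$ is the lag operator. The series $x_t,y_t$ have dimensions $p_x,p_y$, and $r=\min(p_x,p_y)$. Subscripts $X,Y,XY$ denote blocks of a matrix, and block diagonal refers to this partition.

On the unit circle $z=e^{-i\lambda}$ and $\av{f}=\int_{-\pi}^{\pi}f\,\frac{d\lambda}{2\pi}$. Functions on the circle are measurable and obey $f(\bar z)=\overline{f(z)}$, so the real valued ones are even in $\lambda$. Null sets are ignored. We put $w(s)=\sqrt{1-e^{-s}}$. Sums of sets are Minkowski sums.

\section{Spectra and Causality Measures}

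\subsection{Spectral Factorization and GEMs}

The joint spectrum $S(z)$ of $x_t,y_t$ is \underline{regular} if $S$ and $S^{-1}$ are bounded. A \underline{model} is a rational regular spectrum, or equivalently a stable, minimum phase innovations state space model.

A regular spectrum factors uniquely as $S=HH^*$, with $H^{\pm1}$ bounded and analytic in the disc and $H(0)$ positive definite. The factor is rational if $S$ is. The innovations variance is $\Sigma=H(0)^2$, and $\ln\det\Sigma=\av{\ln\det S}$ \cite{ROZ67}.

We collect the GEMs in a triple $F(S)=(a,b,c)=(F_{Y\to X},F_{X\to Y},F_{Y.X})$, where
\[
a=\av{\ln\det S_X}-\ln\det\Sigma_X,\quad
b=\av{\ln\det S_Y}-\ln\det\Sigma_Y,\quad
c=\ln\frac{\det\Sigma_X\det\Sigma_Y}{\det\Sigma}.
\]
The \underline{total} of a triple is $T=a+b+c$. The following is known \cite{GEWK82}, \cite{SIMS72}, \cite{SOLO15}.

\hd{Result I}
(a) $a,b,c\geq0$. Also $y$ dn-wgc $x$ iff $a=0$, and $y$ dn-sgc $x$ iff $a=c=0$.

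(b) If $a=0$ then $S_{YX}S_X^{-1}$ is bounded and analytic in the disc.

(c) $F(GSG^*)=F(S)$ if $G$ is block diagonal and $G^{\pm1}$ are bounded and analytic in the disc. In particular $F(\chi S)=F(S)$ for a regular scalar spectrum $\chi$.

\medskip
We also need continuity of the factorization (compare \cite{BARC04}).

\hd{Result II}
If $S_n\to S$ in $L^2$ with $S_n^{\pm1}$ uniformly bounded, then $H_n\to H$ in $L^2$ and $F(S_n)\to F(S)$.

\pf
Put $K_n=H^{-1}H_n$. Then $K_n(0)K_n(0)^*\leq\av{K_nK_n^*}\to I$, while $|\det K_n(0)|\to1$. So $K_n(0)K_n(0)^*\to I$, which gives $\Sigma_n\to\Sigma$ and $K_n(0)\to I$. By Parseval's formula $K_n-K_n(0)\to0$ in $L^2$.
\eop

\subsection{Canonical Coherences}

For a positive definite matrix $M$ let $w_1\geq\dots\geq w_r$ be its canonical correlations, i.e.\ the singular values of $M_X^{-1/2}M_{XY}M_Y^{-1/2}$. Put $g_j(M)=-\ln(1-w_j^2)$. We call the functions $g_j=g_j(S(z))$ the \underline{profile} of $S$, and we write $c_j=g_j(\Sigma)$. Then
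\[
c=\sum_jc_j,\qquad T=\sum_j\av{g_j}.
\]
The profile is unchanged when $S$ is replaced by $DSD^*$ with $D$ invertible and block diagonal.

For bounded functions $g_1,\dots,g_r\geq0$, not necessarily ordered, let $C[g]$ be the spectrum with $C_X=I$, $C_Y=I$ and $C_{XY}$ rectangular diagonal with entries $w(g_j)$.

\subsection{Families}

To turn approximations into exact values we carry a parameter $\xi$ ranging over a compact box. A \underline{family} is a uniformly bounded matrix function $\Lambda_\xi(z)$ which is continuous in $\xi$ as an element of $L^2$. A family of spectra must also have uniformly bounded inverses.

The Fej\'er means of a family keep its bounds and converge to it in $L^2$, uniformly in $\xi$. By Result II and compactness, $F(S_\xi)$ is continuous in $\xi$, and uniform $L^2$ convergence of families of spectra with common bounds gives uniform convergence of their GEMs.

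A \underline{gain} is a finite product of exponentials of block diagonal families. Products and inverses of gains are gains. Any fixed block diagonal $D(z)$ with $D^{\pm1}$ bounded is a gain: take logarithms of its polar factors for $\lambda>0$ and extend by conjugation. So a measurable singular value decomposition writes any regular spectrum with profile $g$ as
\begin{equation}\label{std}
S=DC[g]D^*,\qquad D\mbox{ a gain}.
\end{equation}

Finally, give triples the coordinates $(T,c,b-a)$. A family of spectra on a three dimensional box \underline{surrounds} $F$ if, for each $i$, the $i$th coordinate of $F(S_\xi)-F$ is positive on one face perpendicular to the $i$th axis and negative on the other. By the Poincar\'e-Miranda theorem, every continuous map uniformly close enough to $\xi\mapsto F(S_\xi)$ then takes the value $F$. When all the triples concerned have the same total we drop the first coordinate and use a two dimensional box.

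\section{GEMs and Coherence}

\subsection{The Basic Inequality}

For $k\geq0$ introduce
\[
\Theta_k(s)=\int_0^s\sqrt{1+\frac{k^2}{1-e^{-v}}}\;dv .
\]
It is concave with $\Theta_k'\geq1$, and $\Theta_k-\Theta_{k'}$ is nondecreasing when $k\geq k'$. For $0<\phi<\pi$ put
\[
\tau_\phi(s)=\arsinh\frac{\sqrt{e^s-1}}{\sin\phi}.
\]
If $k=\tan\phi>0$, differentiation in $s$ verifies that
\begin{equation}\label{closed}
\Theta_k(s)=\frac{2\tau_\phi(s)}{\cos\phi}-2\arsinh\frac{w(s)}{k},\qquad
\frac{\partial\Theta_k(s)}{\partial k}=2\tau_\phi(s)\sin\phi .
\end{equation}

\hd{Theorem I}
For every regular spectrum and all $k_1\geq\dots\geq k_r\geq0$,
\begin{equation}\label{main}
|a-b|+\sum_j\Theta_{k_j}(c_j)\leq\sum_j\av{\Theta_{k_j}(g_j)}.
\end{equation}

\pf See Appendix A.\eop

For a single bounded function $g\geq0$ we therefore define
\[
\cR(g)=\bigl\{(a,b,c)\in[0,\infty)^3:\ a+b+c=\av g,\ \ |a-b|+\Theta_k(c)\leq\av{\Theta_k(g)}\mbox{ for all }k\geq0\bigr\}.
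\]
This is a closed subset of the triangle of nonnegative triples with total $\av g$. Since $\Theta_k'\geq1$ it contains the edge $c=0$, and it is the whole triangle if $g$ is constant.

\subsection{Extremal Spectra}

Equality occurs for instantaneous mixtures of two uncorrelated scalar series. Put
\[
E_\phi=\mat{\cos\phi}{\sin\phi}{\sin\phi}{-\cos\phi},\qquad M=e^{\tau E_\phi}=I\cosh\tau+E_\phi\sinh\tau .
\]
Then $g_1(M)=s$ iff $|\tau|=\tau_\phi(s)$. If $\tau=\tau_\phi(s)$ and $k=\tan\phi>0$, then $M_XM_Y=e^s$ and $M_X-M_Y=2e^{s/2}w(s)/k$. Hence $\ln(M_X/M_Y)=2\arsinh(w(s)/k)$.

For a bounded real function $\tau(z)$, the spectrum $e^{\tau E_\phi}$ is diagonal in a fixed orthonormal basis. So its innovations variance is $e^{\av\tau E_\phi}$.

Given $g$, define $c_\phi$ by $\tau_\phi(c_\phi)=\av{\tau_\phi(g)}$. By (\ref{closed}), the mixture with $\tau=\tau_\phi(g)$ has profile $g$ and
\begin{equation}\label{equal}
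c=c_\phi,\qquad b-a=\av{\Theta_k(g)}-\Theta_k(c_\phi),\qquad k=\tan\phi>0 .
\end{equation}

For $\gamma\geq1$ and $s\geq 0$ put $k(s)=\sqrt{\gamma^2-1}\,w(s)$ and
\[
\psi_g(s)=\gamma s+\av{\Theta_{k(s)}(g)}-\Theta_{k(s)}(s),\qquad h_g(\gamma)=\sup_{s\geq0}\psi_g(s).
\]

\hd{Lemma I}
(a) $\cR(g)$ is convex, and the maximum of $|a-b|+\gamma c$ over it is $h_g(\gamma)$.

(b) Let $g_1,\dots,g_r\geq0$ be bounded, and let $F=(a,b,c)\geq0$ have total $\sum\av{g_j}$. Suppose $c=\sum c_j$ with $c_1\geq\dots\geq c_r\geq0$, and (\ref{main}) holds for all ordered $k_j$. Then $F\in\sum_j\cR(g_j)$.

\pf
\underline{(a)}. Note that $\Theta'_{k(s)}(s)=\gamma$ for $s>0$. If $g\equiv0$ then $\cR(g)=\{0\}$, and $h_g=0$ by concavity. So assume $g\not\equiv0$. We show that $\cR(g)$ is the set of triples with total $\av g$ and $c\geq0$ for which
\begin{equation}\label{lin}
|a-b|+\gamma c\leq h_g(\gamma)\quad\mbox{for all }\gamma\geq1,
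\end{equation}
and that each bound is attained.

Taking $k=k(c)$ in the definition of $\cR(g)$ gives (\ref{lin}). For $\gamma=1$ we have $h_g=\av g$. The inequality then says $a,b\geq0$, and it is attained at $(\av g,0,0)$.

For $\gamma>1$, (\ref{closed}) gives
\[
\psi_g'(s)=2k'(s)\sin\phi\,\bigl[\av{\tau_\phi(g)}-\tau_\phi(s)\bigr],\qquad\tan\phi=k(s).
\]
As $s$ increases, $\av{\tau_\phi(g)}$ decreases from $+\infty$. Meanwhile $\sinh\tau_\phi(s)=e^{s/2}/(\sqrt{\gamma^2-1}\cos\phi)$ increases from a finite value to $\infty$. So $\psi_g$ is maximal at the unique $s$ with $s=c_\phi$, and there
\[
h_g(\gamma)=\gamma c_\phi+\av{\Theta_k(g)}-\Theta_k(c_\phi).
\]
The mixture in (\ref{equal}) attains this value, and its triple is in $\cR(g)$ by Theorem I.

Every $k>0$ arises in this way, from $\gamma=\Theta_k'(c_\phi)$. Since $\Theta_k(c)\leq\Theta_k(c_\phi)+\gamma(c-c_\phi)$, (\ref{lin}) implies the inequalities defining $\cR(g)$.

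\underline{(b)}. The numbers $k_j=k(c_j)$ are ordered. So (\ref{main}) gives, for $\gamma\geq1$,
\[
|a-b|+\gamma c\leq\sum_j\psi_{g_j}(c_j)\leq\sum_jh_{g_j}(\gamma).
\]
For $\gamma<1$ the left side is at most $\sum\av{g_j}$, and its maximum over $\cR(g_j)$ is $\av{g_j}$. The sets are symmetric in $a,b$. Thus no functional $\pm(a-b)+\gamma c$ separates $F$ from the compact convex planar set $\sum\cR(g_j)$. These functionals give a dense set of directions, so $F$ is in that set.
\eop

To fill the interior we change the sign of $\tau$ on a band. Let $g>0$ and $0<c<c_\phi$. Put $\tau=-\tau_\phi(g)$ for $|\lambda|<\lambda_0$ and $\tau=\tau_\phi(g)$ elsewhere. There is a unique $\lambda_0$ with $\av\tau=\tau_\phi(c)$, and we denote the resulting mixture by $S[g,c,\phi]$. It has profile $g$ and instantaneous GEM $c$.

The point $\lambda_0$ is continuous in $(g,c,\phi)$, so these mixtures form families. They have the form (\ref{std}) with a diagonal gain, the sign change having logarithm $i\pi\,\mbox{sign}(\lambda)$ on $|\lambda|<\lambda_0$.

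\hd{Lemma II}
Let $g>0$ and let $F=(a,b,c)$ be in the relative interior of $\cR(g)$. Then $F=F(S[g,c,\phi])$ for some $\phi$. Further, $F$ is surrounded by the family $S[g,c',\phi]$ on a box $|c'-c|\leq\delta$, $\phi_1\leq\phi\leq\pi-\phi_1$.

\pf
By Lemma I and (\ref{equal}), $\cR(g)$ is two dimensional, so $a,b,c>0$. As $k\to\infty$ we have $\Theta_k/k\to2\tau_{\pi/2}$. So the third entry is at most $c_{\pi/2}$ on $\cR(g)$, and hence $c<c_{\pi/2}$.

Let $(\phi_0,\pi-\phi_0)$ be the largest interval about $\pi/2$ on which $c<c_\phi$. On it let $d(\phi)$ be the value of $F_{X\to Y}-F_{Y\to X}$ for $S[g,c,\phi]$. Exchanging $x$ and $y$ shows $d(\pi-\phi)=-d(\phi)$. By continuity both claims follow once we find $\phi_1\in(\phi_0,\pi/2)$ with $d(\phi_1)>|a-b|$.

If $\phi_0>0$ then $c=c_{\phi_0}$, and $\lambda_0\to0$ as $\phi\downarrow\phi_0$. By (\ref{equal}), $d(\phi)\to\av{\Theta_k(g)}-\Theta_k(c)$ with $k=\tan\phi_0$. This exceeds $|a-b|$ because $F$ is interior.

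If $\phi_0=0$, let $\phi\downarrow0$. Then $|\tau|\leq\ln(1/\phi)+O(1)$ and $\av\tau=\ln(1/\phi)+O(1)$, which forces $\lambda_0\to0$. Since $M_X=e^\tau\cos^2(\phi/2)\,[1+e^{-2\tau}\tan^2(\phi/2)]$,
\[
F_{Y\to X}\leq\av{\ln[1+e^{-2\tau}\tan^2(\phi/2)]}.
\]
The integrand is uniformly bounded, and is at most $\tan^2(\phi/2)$ for $|\lambda|>\lambda_0$. So $F_{Y\to X}\to0$ and $d(\phi)\to\av g-c=a+b>|a-b|$.
\eop

\section{Range of the GEMs under Filtering}

By a \underline{filter} we mean a block diagonal, causal, stable, rational $\Phi(L)$ that is nonsingular on the unit circle. It need not be minimum phase.

\hd{Theorem II}
Let $S$ be a model with profile $g$, and put $\cR=\cR(g_1)+\dots+\cR(g_r)$.

(a) $F(\Phi S\Phi^*)\in\cR$ for every filter $\Phi$.

(b) Every point of the relative interior of $\cR$ equals $F(\Phi S\Phi^*)$ for some polynomial filter $\Phi$.

\pf
\underline{(a)}. Filtering preserves the profile. Apply Theorem I and Lemma I(b).

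\underline{(b)}. Since $S_{XY}$ is rational, each $g_j$ is either identically zero or positive almost everywhere. We may assume $g_1>0$. A relative interior point $F$ of a sum of convex sets is a sum $\sum F_j$ of relative interior points \cite[Corollary 6.6.2]{ROCK70}.

Form a direct sum $S^\dagger_\xi$ as follows. For the first pair of coordinates use the family of Lemma II surrounding $F_1$. For each other pair with $g_j>0$ use a fixed mixture with triple $F_j$. For the remaining coordinates use the identity. GEMs add over direct sums, so $S_\xi^\dagger$ surrounds $F$. By (\ref{std}), $S^\dagger_\xi=D_\xi SD_\xi^*$ for a gain $D_\xi$.

In $D_\xi$ replace each exponent by a Fej\'er mean and each exponential by a Taylor polynomial. This gives families of block diagonal trigonometric polynomials converging to $D_\xi$. At high degrees they and their inverses are uniformly bounded. Multiplying by a power of $z$ makes them polynomial filters $\Phi_\xi$ and does not alter the filtered spectrum.

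So $F(\Phi_\xi S\Phi_\xi^*)$ approximates $F(S^\dagger_\xi)$ uniformly and has the same total. It therefore takes the value $F$.
\eop

\rems
(i) The set $\cR$ contains $(T,0,0)$ and $(0,T,0)$. So filtering can put nearly all of the dependence in either direction.

(ii) In general it cannot make all of it instantaneous. For scalar series with innovations correlation $\rho$, the limit $k\to\infty$ gives the sharp bound $\artanh|\rho|\leq\av{\artanh w(g)}$. Here $w(g)$ is the ordinary coherence.

\section{Downsampling and the Forward Question}

Fix $m\geq2$ and put $\bar x_t=x_{mt}$, $\bar y_t=y_{mt}$. Bars will mark all downsampled quantities. The spectrum is $\Sb=\cA S$, where
\[
(\cA S)(z^m)=\frac1m\sum_{l=1}^mS(z_l)
\]
and $z_1,\dots,z_m$ are the \underline{aliases} of $z$, i.e.\ the points with $z_l^m=z^m$. We number them so that $z_l$ lies in the band
\[
\cB_l=\{(l-1)\pi/m<|\lambda|<l\pi/m\}.
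\]

Theorem VII(a) of \cite{SOLO15} states that $\bar y$ dn-sgc $\bar x$ whenever $y$ dn-sgc $x$. This is quoted in \cite{BS17}, and a related statement appears in \cite{ELV26}. It fails for every $m$.

\medskip\noindent{\it Example I}. Complete reversal.
Let $\ep_t,\eta_t$ be independent unit white noises, let $0<\beta,\theta<1$, and put
\[
x_t=\frac{\ep_t+\theta\ep_{t-m-1}}{\sqrt{1+\theta^2}},\qquad y_t=\beta\ep_{t-1}+\sqrt{1-\beta^2}\,\eta_t .
\]
The moving average is invertible, so $y$ dn-sgc $x$. Both downsampled series are unit white noises. Their only nonzero cross covariance is
\begin{equation}\label{lead}
E(\bar y_t\bar x_{t+1})=\rho,
\end{equation}
where $\rho=\beta\theta/\sqrt{1+\theta^2}$. Thus
\[
F(S)=(0,-\ln(1-\beta^2),0),\qquad F(\Sb)=(-\ln(1-\rho^2),0,0).
\]

The proof in \cite{SOLO15} takes the innovations of $\bar x$ to be uncorrelated with earlier state noise. They need only be uncorrelated with earlier values of $\bar x$. The precise scope of the statement is as follows.

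\hd{Theorem III}
Fix a model for $x$. The implication ``$y$ dn-sgc $x$ $\Rightarrow$ $\bar y$ dn-sgc $\bar x$'' holds for all joint models with this marginal iff the autocovariances of $x$ vanish at every lag not divisible by $m$.

\pf
Let $e_t,\bar e_t$ be the innovations of $x,\bar x$ relative to their own pasts. By definition $y$ dn-sgc $x$ iff $e_0$ is uncorrelated with $y_s$ for all $s\leq0$.

If $S_X$ is a function of $z^m$ then so is its spectral factor. Hence $\bar e_0=e_0$ and the implication holds.

Conversely, let $y_t$ be independent white noise with one coordinate of $x_{t-h}$, $h\geq1$, added to its first coordinate. Then $y$ dn-sgc $x$. So the implication makes $\bar e_0$ uncorrelated with $x_{-h}$ for all $h\geq1$, and thus $\bar e_0=e_0$. The autoregressive filter of $x$ is then a function of $z^m$, and so is $S_X$.
\eop

What does survive downsampling in general is given in Theorem V below.

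\section{Downsampling and the Reverse Question}

\subsection{Water-Filling}

For a bounded function $u\geq0$ let $\cW(u)$ be the union of the sets $\cR(g)$ over all bounded $g\geq u$. Only one $g$ need be tested for each total.

\hd{Lemma III}
(a) A triple $F$ of total $T$ is in $\cW(u)$ iff $T\geq\av u$ and $F\in\cR(\max(u,\nu))$, where the level $\nu\geq0$ obeys $\av{\max(u,\nu)}=T$.

(b) $\cW(u)$ is closed and $\cW(u)+[0,\infty)^3=\cW(u)$.

\pf
\underline{(a)}. Let $g\geq u$ have mean $T$ and put $\hat g=\max(u,\nu)$. If $\nu=0$ then $g=\hat g$. Otherwise concavity gives
\[
\Theta_k(g)-\Theta_k(\hat g)\leq\Theta_k'(\hat g)(g-\hat g)\leq\Theta_k'(\nu)(g-\hat g),
\]
since $g\geq\hat g$ wherever $\hat g>\nu$. Averaging shows $\cR(g)\subset\cR(\hat g)$.

\underline{(b)}. Closedness follows from (a). To add $\delta>0$ to $a$ or $b$, replace $g$ by $g+\delta$ and use $\Theta_k'\geq1$.

To add $\delta$ to $c$, let $\nu<\nu'$ be the levels for $T$ and $T+\delta$. If $\nu'\geq c+\delta$ then
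\[
\av{\Theta_k(\max(u,\nu'))}-\Theta_k(c+\delta)\geq T-c\geq|a-b| .
\]
If $\nu'<c+\delta$, let $\sigma(s)\leq1$ be the normalized measure of $\{u<s\}$, so that $\int_\nu^{\nu'}\sigma=\delta$. Since $\Theta_k'$ is nonincreasing, raising the level increases $\av{\Theta_k(\max(u,\nu))}$ by
\[
\int_\nu^{\nu'}\Theta_k'\,\sigma\ \geq\ \int_{\nu'-\delta}^{\nu'}\Theta_k'\ \geq\ \Theta_k(c+\delta)-\Theta_k(c).
\]
In both cases $(a,b,c+\delta)\in\cW(u)$.
\eop

\subsection{Aliasing Imitates Filtering}

The next lemma shows that the effect of any filter on the GEMs can be reproduced by a change that is invisible after downsampling.

\hd{Lemma IV}
Let $\Sb$ be a model, $S_\xi$ a family of spectra with $\cA S_\xi=\Sb$, and $D_\xi$ a gain. Then $F(D_\xi S_\xi D_\xi^*)$ is a uniform limit of the GEMs of families of models which all downsample exactly to $\Sb$.

\pf
We suppress $\xi$; all choices are uniform in it. Let $J=\{|\lambda|<\delta\}$ with $\delta<\pi/m$, and let $J'$ consist of the other aliases of the points of $J$.

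Replace each exponent in $D$ by a Fej\'er mean. Then replace $z^{-1}$ by a real polynomial that approximates it uniformly off $J$, as Runge's theorem allows. We obtain a block diagonal $G$ with $G^{\pm1}$ entire. As $\delta\to0$ we can arrange that, off $J$, $G^{\pm1}$ stay uniformly bounded and $G-D\to0$ in $L^2$.

Choose $\ep>0$ so small that $\ep(G^*G)^{-1}\leq\Sb(z^m)$ on $J$. For $z\in J'$ let $z_J$ be its alias in $J$. Define
\[
S'(z)=\begin{cases}
\ep(G^*G)^{-1}(z)&z\in J,\\
[m\Sb(z^m)-S'(z_J)]/(m-1)&z\in J',\\
S(z)&\mbox{otherwise.}
\end{cases}
\]
Then $S'$ is regular and $\cA S'=\Sb$. On $J'$ it lies between $\Sb(z^m)$ and $2\Sb(z^m)$.

Let $\chi=1/\ep$ on $J$ and $\chi=1$ elsewhere. By Result I(c), $F(S')=F(\chi GS'G^*)$. But $\chi GS'G^*=I$ on $J$. So this spectrum and its inverse are bounded uniformly in $\delta$, and it tends to $DSD^*$ in $L^2$. Hence $F(S')\to F(DSD^*)$.

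It remains to make $S'$ rational, for fixed $\delta$. Let $S_n'$ be its Fej\'er means. Let $\bar H,\bar H_n$ be the spectral factors of $\Sb,\cA S_n'$, and put $K_n=\bar H\bar H_n^{-1}$. Then
\[
K_n(z^m)S_n'(z)K_n(z^m)^*
\]
is a family of models which downsample to $\Sb$. By Result II it tends to $S'$ in $L^2$ with common bounds, so its GEMs tend to $F(S')$.
\eop

\subsection{The Identified Set}

Let the observed model $\Sb$ have profile $\bar g_1,\dots,\bar g_r$, and put $\bar g_n=0$ for $n>r$. We lay these functions along the bands, $m$ at a time:
\[
u_j(z)=\bar g_{(j-1)m+l}(z^m)\quad\mbox{for }z\in\cB_l,\qquad
\cI(\Sb)=\cW(u_1)+\dots+\cW(u_r).
\]
By Lemma III, $\cI(\Sb)$ is closed and is the closure of its interior.

\hd{Theorem IV}
Let $m\geq2$ and let $\Sb$ be any model.

(a) If a model $S$ and a filter $\Phi$ obey $\cA(\Phi S\Phi^*)=\Sb$, then $F(S)\in\cI(\Sb)$.

(b) Every interior point of $\cI(\Sb)$ equals $F(S)$ for some model with $\cA S=\Sb$.

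\medskip\noindent\underline{Proof of (a)}.
Let $g$ be the common profile of $S$ and $\Phi S\Phi^*$. For each set of aliases list the $mr$ numbers $g_j(z_l)$ in decreasing order. Let $g_j^\circ(z_l)$ be entry number $(j-1)m+l$ of the list.

Take independent random vectors with variances $(\Phi S\Phi^*)(z_l)/m$. Stacked together they have the canonical correlations $w(g_j(z_l))$, while their sum has variance $\Sb(z^m)$. Ordered canonical correlations cannot increase when each side is replaced by a linear function of itself. So $g_j^\circ\geq u_j$.

Now let $k_1\geq\dots\geq k_r$. Since $\Theta_k-\Theta_{k'}$ is nondecreasing for $k\geq k'$, an exchange that gives the larger of two numbers the larger $k$ cannot decrease $\sum_{j,l}\Theta_{k_j}(g_j(z_l))$. So (\ref{main}) remains true with $g_j^\circ$ in place of $g_j$, and the total is unchanged. Lemma I(b) gives $F(S)\in\sum\cR(g_j^\circ)\subset\cI(\Sb)$.

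\medskip\noindent\underline{Proof of (b)}.
Let $F$ be interior. For small $\ep>0$ write $F=\sum F_j$ with $F_j-2\ep(1,1,1)\in\cW(u_j)$. Since $\cW(u)+(\ep,0,0)\subset\cW(u+\ep)$, Lemma III(b) shows that $F_j$ is interior to $\cW(u_j+\ep)$. By Lemma III(a) it is in the relative interior of $\cR(g_j)$, where $g_j=\max(u_j+\ep,\nu_j)$ for some $\nu_j$.

Form the direct sum of mixtures as in the proof of Theorem II. As a third parameter vary $\av{g_1}$ slightly, by moving $\nu_1$. We get a family $S_\xi^\dagger$ which surrounds $F$ and is obtained from $C[g]$ by a gain.

Next we build, from the same $C[g]$, a family that downsamples to $\Sb$. Write $\Sb=\bar DC[\bar g]\bar D^*$. For each $l$ choose a permutation $\pi_l$ of $\{1,\dots,r\}$ with $\pi_l(n)=j$ whenever $n=(j-1)m+l\leq r$.

Consider the $n$th pair of coordinates, where $n=(j-1)m+l_0$ and $1\leq l_0\leq m$. Put
\[
\omega_l=w(g_{\pi_l(n)}(z_l)),\qquad\bar\omega=w(\bar g_n(z^m)),\qquad
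\theta=\frac{\omega_{l_0}-\bar\omega}{\omega_{l_0}+\omega'},
\]
where $\omega'$ is the mean of the $\omega_l$ with $l\neq l_0$. Because $g_i\geq u_i+\ep$ for every $i$, the function $\theta$ stays in a compact subset of $(0,1)$. Assign to this pair the block
\[
m(1-\theta)\mat1{\omega_{l_0}}{\omega_{l_0}}1\ \mbox{ at }z_{l_0},\qquad
\frac{m\theta}{m-1}\mat1{-\omega_l}{-\omega_l}1\ \mbox{ at }z_l,\ l\neq l_0 .
\]
The mean of these $m$ blocks has unit diagonal and off-diagonal entry $\bar\omega$.

Do this for each $n$, give unpaired coordinates the identity, and multiply by $\bar D(z^m)$ on the left and its adjoint on the right. The result is a family $S_\xi$ with $\cA S_\xi=\Sb$. It comes from $C[g]$ by positive diagonal scalings, fixed sign changes and permutations on each band, and $\bar D(z^m)$. Hence $S_\xi^\dagger=D_\xi S_\xi D_\xi^*$ for a gain $D_\xi$.

Lemma IV now gives a family of models which downsample to $\Sb$ and surround $F$. One of them has triple $F$.
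\eop

\rems
(i) Up to its boundary, the identified set is the same whether the filter is unknown or absent. So knowing that there is no filtering does not help once the data are downsampled.

(ii) The set depends on $\Sb$ only through its canonical coherences, and it is symmetric in $a$ and $b$.

(iii) For scalar series it is $\cW(u_1)$, where $u_1=\bar g_1(z^m)$ on $|\lambda|<\pi/m$ and $u_1=0$ elsewhere. It contains $(a,b,0)$ iff $a+b\geq\Tb/m$. By strict concavity it contains $(0,0,c)$ iff $c\geq\max\bar g_1$.

\subsection{GEMs at Two Sampling Rates}

We can now list all the constraints between the six GEMs. Put $n=\min(r,m)$. Let $\cJ(\Tb)$ be the set of nonnegative triples whose total obeys $\Tb\leq mT$ and which, in case $\Tb>nT$, also obey
\begin{equation}\label{two}
m\bigl[|a-b|+\Theta_k(c)\bigr]\leq n\,\Theta_k\Bigl(\frac{\Tb}{n}\Bigr)+(m-n)\,\Theta_k\Bigl(\frac{mT-\Tb}{m-n}\Bigr)\quad\mbox{for all }k\geq0 .
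\end{equation}

\hd{Theorem V}
(a) Every model has $F(S)\in\cJ(\Tb)$, where $\Tb$ is the total of $F(\cA S)$.

(b) Let $\bar F$ be any triple with positive entries and total $\Tb$, and let $F$ be interior to $\cJ(\Tb)$. Then some model of the given dimensions has $F(S)=F$ and $F(\cA S)=\bar F$.

\pf
Let $u=\Tb/n$ on $\cB_1\cup\dots\cup\cB_n$ and $u=0$ elsewhere. By Lemma III(a), $\cJ(\Tb)=\cW(u)$.

\underline{(a)}. Theorem IV gives $T\geq\sum\av{u_j}=\Tb/m$, which is the whole claim if $r\geq m$. If $r<m$ then $u_j=0$ for $j\geq2$, and $u_1$ vanishes outside the first $n$ bands. By Lemma III(b), $F(S)\in\cR(g)$ for some $g\geq u_1$. Replace $g$ by its average on the union of the first $n$ bands, and by its average on the complement. The result is at least $u$, and by Jensen's inequality $\cR(g)$ does not shrink.

\underline{(b)}. Take a white noise whose profile has $n$ entries equal to $\Tb/n$ and the rest zero. Its set $\cR$ is the whole triangle. So Theorem II gives a model $\Sb$ with this profile and with triple $\bar F$. For this model $\cI(\Sb)=\cW(u)$, and Theorem IV(b) applies.
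\eop

\rems
(i) The bound $\Tb\leq mT$ is the familiar data processing inequality for the Gaussian mutual information rate. Theorem V shows that, up to the boundary, it is the only constraint when $r\geq m$.

(ii) For $r<m$ the constraint (\ref{two}) is not redundant. For instance $a=b=0$ forces $\Tb\leq rT$.

(iii) In all dimensions the division of $\Tb$ into three positive parts is unrestricted.

\subsection{Exact Unidirectional Causality}

Theorem IV shows that $F_{Y\to X}$ can always be arbitrarily small on the fine time scale. Whether it can be exactly zero depends on $m$. Uncorrelated observed series can of course come from uncorrelated underlying series, so we assume $\Tb>0$.

\hd{Theorem VI}
(a) Let $m\geq3$ and let $\Sb$ be any model with $\Tb>0$. For every $b>\Tb/m$ there is a model with $\cA S=\Sb$ and $F(S)=(0,b,0)$, and another with $F(S)=(b,0,0)$.

(b) Let $m=2$. Let $\bar x,\bar y$ be scalar unit white noises whose only nonzero cross covariance is (\ref{lead}), with $0<\rho<1$. They come from a model in which $y$ dn-wgc $x$ iff $\rho^2<1/2$. The same holds for dn-sgc.

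\medskip\noindent\underline{Proof of (a)}.
By symmetry we treat only $(0,b,0)$. In Appendix B we construct, for $m\geq3$, real polynomials $\Psi_n$ and rational functions $f_n>0$ on the circle such that
\begin{equation}\label{block}
\begin{gathered}
\Psi_n(0)=1,\qquad\cA f_n=1,\qquad\cA(\Psi_nf_n)=0,\\
|\Psi_n|^2f_n\to0\mbox{ uniformly},\qquad f_n\to m1_{\cB_1}\mbox{ almost everywhere}.
\end{gathered}
\end{equation}

A minimum phase filter in $L^m$ passes through downsampling and preserves the GEMs. So we may assume $\Sb_X=I$. Put $\Gamma=\Sb_{YX}$ and $\bar N=\Sb_Y-\Gamma\Gamma^*>0$. Then $\Tb=\av{\ln\det(I+\bar N^{-1}\Gamma\Gamma^*)}$.

Choose a real finite Blaschke product $B$ such that $B\Gamma$ has no poles in the disc, and put $\zeta=zB(z^m)$. The map $z\mapsto\zeta$ carries each set of aliases onto a set of aliases, and preimages of null sets are null. Define
\[
S_X=f_n(\zeta)I,\qquad G(z)=[1-\Psi_n(\zeta)]\,\Gamma(z^m).
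\]
Since $1-\Psi_n(\zeta)$ is divisible by $\zeta$, $G$ is causal and stable with $G(0)=0$. By (\ref{block}),
\[
\cA S_X=I,\qquad\cA(GS_X)=\Gamma,\qquad\cA(GS_XG^*)=(1+e_n)\Gamma\Gamma^*,
\]
where the scalar function $e_n$ tends to $0$ uniformly. So $N_n=\bar N-e_n\Gamma\Gamma^*$ is regular for large $n$.

Let $\chi>0$ be a rational function on the circle with $\cA\chi=1$. Put $y_t=G(L)x_t+\eta_t$, where $\eta$ is independent of $x$ and has spectrum $\chi(z)N_n(z^m)$. This model downsamples exactly to $\Sb$, and $y$ dn-sgc $x$. So its triple is $(0,T,0)$, where
\[
T=\Bigl\langle\ln\det\Bigl[I+\frac{|1-\Psi_n(\zeta)|^2f_n(\zeta)}{\chi(z)}\,(N_n^{-1}\Gamma\Gamma^*)(z^m)\Bigr]\Bigr\rangle .
\]

Take $\chi=(1-\delta)f_n(\zeta)+\delta$, and let $n\to\infty$ and then $\delta\to0$. At each stage the fraction converges boundedly, and its final limit is $1_{\cB_1}(\zeta)$. This selects one point from each set of aliases, so $T\to\Tb/m$. Fix $n,\delta$ with $T<b$.

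Now take instead $\chi=f_{n'}(\zeta)$ with $n'\to\infty$. This tends to zero on a set of positive measure, while $G\neq0$ almost everywhere. So $T\to\infty$ by Fatou's lemma. A convex combination of the two choices of $\chi$ gives $T=b$.

\medskip\noindent\underline{Proof of (b)}.
Example I realizes every $\rho^2<1/2$ with strong non-causality.

Conversely suppose $y$ dn-wgc $x$. Put $f=S_X$ and $G=S_{YX}/f$. By Result I(b), $\Psi=\rho-z^2G$ is analytic on the closed disc, with $\Psi(0)=\rho$. The equation $\cA S=\Sb$ gives
\[
f(z)+f(-z)=2,\qquad f(z)\Psi(z)+f(-z)\Psi(-z)=0 .
\]
Thus $f(z)|\Psi(z)|=f(-z)|\Psi(-z)|$, and so $\cA(|\Psi|^2f)(z^2)=|\Psi(z)\Psi(-z)|$. Since $S_Y>|G|^2f$,
\[
1=(\cA S_Y)(z^2)>\cA(|\rho-\Psi|^2f)(z^2)=\rho^2+|\Psi(z)\Psi(-z)|
\]
on the whole circle. By the maximum principle the last term is at least $\rho^2$ somewhere. Hence $2\rho^2<1$.
\eop

\rems
(i) By Theorem V the constant $\Tb/m$ in (a) cannot be lowered.

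(ii) So a downsampled spectrum can prove that $y$ Granger causes $x$ on the fine time scale only when $m=2$.

(iii) Take $\rho^2\geq1/2$ in (b) and exchange the two series. The new model has the same profile, and it comes from $y_t=\rho x_{t-2}+\sqrt{1-\rho^2}\,\eta_t$ with $x$ white. The boundary point $(0,\Tb,0)$ is thus attained for one observed model and not for the other. So attainment on the boundary of $\cI(\Sb)$ is in general not determined by the coherences.

\section{Conclusions}

For state space models of arbitrary dimension we have obtained the following.

\begin{enumerate}
\item[(a)] A sharp inequality between GEMs and canonical coherences, and the range of the GEMs under filtering (Theorems I, II).
\item[(b)] The condition on $x$ under which strong non-causality always survives downsampling (Theorem III).
\item[(c)] The set of GEMs compatible with a filtered, downsampled spectrum, and the joint range at two sampling rates (Theorems IV, V).
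\item[(d)] Exactly unidirectional explanations of every observed model for $m\geq3$, and an obstruction to them for $m=2$ (Theorem VI).
\end{enumerate}

The ranges in (a) and (c) are determined up to their boundaries. Beyond Theorem VI we have not classified which boundary points are attained. Our constructions may need a large state dimension. A bound on that dimension, or non-Gaussian structure as in \cite{GONG15}, \cite{TANK19}, is extra information and can reduce the identified set.

\appendix

\section{Proof of Theorem I}

By Result II and Fej\'er approximation we may assume that $S$ is a model. By adjoining independent white noise coordinates, with $k_j=0$ for the new indices, we may assume $p_x=p_y=r$. For either sign put
\[
\Xi(M)=\sum_j\Theta_{k_j}(g_j(M))\pm(\ln\det M_X-\ln\det M_Y).
\]
We show that $\Xi(H(z)H(z)^*)$ is subharmonic in the disc. Then $\Xi(\Sigma)\leq\av{\Xi(S)}$, which is (\ref{main}). The form of $\Xi$ was suggested by the determinant formula for spherical functions on complex Grassmannians \cite{BK58}, but we verify the claim directly.

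\subsection{Reduction to Distinct Canonical Correlations}

Let $Z$ be the set of invertible complex matrices $H$ for which $M=HH^*$ has a zero or repeated canonical correlation. It is semialgebraic. The map $H\mapsto M_X^{-1/2}M_{XY}M_Y^{-1/2}$ is a submersion. Among complex square matrices the singular ones have real codimension 2, and the nonsingular ones with a repeated singular value have codimension 3. So $Z$ has codimension at least 2.

The semialgebraic set $\{(z,\Delta):|z|\leq1,\ H(z)+\Delta\in Z\}$ therefore has dimension at most that of the space of matrices $\Delta$. So for almost every small $\Delta$, the function $H(z)+\Delta$ meets $Z$ at finitely many points of the disc.

Finite sets are removable for continuous subharmonic functions, and we may let $\Delta\to0$. It thus suffices to prove $\partial\bar\partial\,\Xi\geq0$ at a point where $1>w_1>\dots>w_r>0$.

\subsection{The Laplacian}

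Let $\zeta$ be a local coordinate vanishing at such a point. The $w_j$ are the cosines of the principal angles between the spans of the first $r$ and the last $r$ columns of $H^T$. At $\zeta=0$ choose orthonormal frames $X,Y$ for these spans with $X^*Y=W=\diag(w_j)$.

Put $\mu_j=w_j^2$, $v_j=\sqrt{1-\mu_j}$ and $V=\diag(v_j)$. Then $X'=(XW-Y)V^{-1}$ and $Y'=(X-YW)V^{-1}$ are orthonormal frames for the two orthogonal complements. They obey $X^*Y'=V$, $X'^*Y=-V$ and $X'^*Y'=W$.

Near $\zeta=0$ the spans have frames $X+X'A$ and $Y+Y'B$, where $A=\zeta\alpha+O(\zeta^2)$ and $B=\zeta\beta+O(\zeta^2)$ are holomorphic. Now $\ln\det M_X$ differs from $\ln\det(I+A^*A)$ by a harmonic function, and likewise for $M_Y$. So at $\zeta=0$,
\begin{equation}\label{dets}
\partial\bar\partial(\ln\det M_X-\ln\det M_Y)=\sum_{j,l}(|\alpha_{jl}|^2-|\beta_{jl}|^2).
\end{equation}

The canonical correlations are the singular values of
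\[
W+E=(I+A^*A)^{-1/2}(W+VB-A^*V+A^*WB)(I+B^*B)^{-1/2}.
\]
The linear part of $E$ is $\zeta V\beta-\bar\zeta\alpha^*V$. The coefficient of $|\zeta|^2$ is $\alpha^*W\beta-\frac12\alpha^*\alpha W-\frac12W\beta^*\beta$. To second order in $E$, the $j$th eigenvalue of $(W+E)(W+E)^*$ is
\[
\mu_j+2w_j\re E_{jj}+|E_{jj}|^2+\sum_{l\neq j}\frac{\mu_j(|E_{jl}|^2+|E_{lj}|^2)+2w_jw_l\re(E_{jl}E_{lj})}{\mu_j-\mu_l}.
\]
Write $n_{jl}=|\alpha_{jl}|^2+|\beta_{jl}|^2$, $R_{jl}=\re(\bar\alpha_{jl}\beta_{jl})$ and
\[
\Omega_j=\sum_{l\neq j}\frac{\mu_j(n_{jl}+n_{lj})-2w_jw_l(R_{jl}+R_{lj})}{\mu_j-\mu_l}.
\]
Reading off the coefficients of $\zeta$ and $|\zeta|^2$, and using $v_l^2-(\mu_j-\mu_l)=v_j^2$, we find
\[
\partial\mu_j=w_jv_j(\beta_{jj}-\alpha_{jj}),\qquad
\partial\bar\partial\mu_j=2\mu_jR_{jj}+(1-2\mu_j)n_{jj}+v_j^2\Omega_j .
\]
For $g_j=-\ln(1-\mu_j)$ this gives
\begin{equation}\label{lap}
|\partial g_j|^2=\frac{\mu_j}{v_j^2}(n_{jj}-2R_{jj}),\qquad\partial\bar\partial g_j=n_{jj}+\Omega_j .
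\end{equation}

Put $d_j=\Theta'_{k_j}(g_j)=\sqrt{1+k_j^2/\mu_j}$. Then $\Theta''_{k_j}(g_j)=-v_j^2(d_j^2-1)/(2\mu_jd_j)$. By (\ref{dets}) and (\ref{lap}), $\partial\bar\partial\,\Xi$ is a sum of Hermitian forms, one in each pair $(\alpha_{jl},\beta_{jl})$.

For $l=j$, dropping subscripts, the form is
\[
dn-\frac{d^2-1}{2d}(n-2R)\pm(|\alpha|^2-|\beta|^2)=\frac{|(d\pm1)\alpha+(d\mp1)\beta|^2}{2d}\geq0 .
\]
For $l\neq j$ it is $(P\pm1)|\alpha_{jl}|^2+(P\mp1)|\beta_{jl}|^2-2QR_{jl}$, where
\[
P=\frac{d_j\mu_j-d_l\mu_l}{\mu_j-\mu_l},\qquad Q=\frac{w_jw_l(d_j-d_l)}{\mu_j-\mu_l}.
\]
The $k_j$ are ordered like the $\mu_j$, and $d_j\mu_j=\sqrt{\mu_j^2+k_j^2\mu_j}$. So $P>0$. Further,
\[
P^2-1-Q^2=\frac{d_j^2\mu_j-d_l^2\mu_l}{\mu_j-\mu_l}-1=\frac{k_j^2-k_l^2}{\mu_j-\mu_l}\geq0 .
\]
Thus this form has positive trace and nonnegative determinant, and $\partial\bar\partial\,\Xi\geq0$.
\eop

\section{A Chebyshev Construction}

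We establish (\ref{block}). Let $m\geq3$, so that $\ell=2-2\cos(\pi/m)\leq1$. Let $n$ run through the even multiples of $m$, and let $C_n$ be the Chebyshev polynomial of the first kind of degree $n$. Put
\[
P_n=2(\ell/4)^n\Bigl[2+C_n\Bigl(1-\frac{2(2-2\cos\lambda)}{\ell}\Bigr)\Bigr].
\]
This is a positive trigonometric polynomial of degree $n$, in which $z^{-n}$ has coefficient 1.

The argument of $C_n$ lies in $[-1,1]$ for $|\lambda|\leq\pi/m$, and in $[1-8/\ell,-1)$ otherwise. Since $|C_n(s)|\leq|2s|^n$ for $|s|\geq1$,
\[
P_n\leq6(\ell/4)^n\ \mbox{ for }|\lambda|\leq\pi/m,\qquad P_n\leq6(4-\ell/2)^n\ \mbox{ everywhere}.
\]

Next put $U=2-\cos(m-1)\lambda$ and $V=8\cos\lambda+2\cos m\lambda$. Then $1\leq U\leq3$, $|V|\leq10$ and
\[
UV=15\cos\lambda-4\cos(m-2)\lambda-\cos(2m-1)\lambda .
\]
For $m\geq3$ none of these frequencies is a multiple of $m$, so $\cA(UV)=0$. Define
\[
\Psi_n=z^{n+m}P_nV,\qquad f_n=\frac{U/P_n}{\cA(U/P_n)(z^m)}.
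\]
Then $\Psi_n$ is a real polynomial with $\Psi_n(0)=1$, and $\cA f_n=1$. Also $\Psi_nf_n$ is $UV$ times a function of $z^m$, so $\cA(\Psi_nf_n)=0$.

Every set of aliases meets $|\lambda|\leq\pi/m$, so $1/\cA(U/P_n)\leq6m(\ell/4)^n$. Hence
\[
|\Psi_n|^2f_n\leq300\cdot6(4-\ell/2)^n\cdot6m(\ell/4)^n=10800\,m\,(\ell-\ell^2/8)^n\to0,
\]
because $\ell-\ell^2/8\leq7/8$.

Finally, for $|\lambda|>\pi/m$ we have $P_n/(\ell/4)^n\to\infty$, so $f_n\to0$ there. Since $\cA f_n=1$, it follows that $f_n\to m$ on $\cB_1$.
\eop

\begin{thebibliography}{99}

\bibitem{ADD19} B.D.O. Anderson, M. Deistler and J.-M. Dufour. On the sensitivity of Granger causality to errors-in-variables, linear transformations and subsampling. {\it J. Time Ser. Anal.}, 40:102--123, 2019.

\bibitem{BARC04} S. Barclay. Continuity of the spectral factorization mapping. {\it J. London Math. Soc.}, 70:763--779, 2004.

\bibitem{BS11} L. Barnett and A.K. Seth. Behaviour of Granger causality under filtering: theoretical invariance and practical application. {\it J. Neurosci. Methods}, 201:404--419, 2011.

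\bibitem{BS15} L. Barnett and A.K. Seth. Granger causality for state-space models. {\it Phys. Rev. E}, 91:040101, 2015.

\bibitem{BS17} L. Barnett and A.K. Seth. Detectability of Granger causality for subsampled continuous-time neurophysiological processes. {\it J. Neurosci. Methods}, 275:93--121, 2017.

\bibitem{BK58} F.A. Berezin and F.I. Karpelevich. Zonal spherical functions and Laplace operators on some symmetric spaces. {\it Dokl. Akad. Nauk SSSR}, 118:9--12, 1958.

\bibitem{BRSW02} J. Breitung and N.R. Swanson. Temporal aggregation and spurious instantaneous causality in multiple time series models. {\it J. Time Ser. Anal.}, 23:651--665, 2002.

\bibitem{ELV26} V. Elvira. From Granger causality to causal structure in dynamical systems. arXiv:2611.12755, 2026.

\bibitem{GEWK82} J. Geweke. Measurement of linear dependence and feedback between multiple time series. {\it J. Amer. Statist. Assoc.}, 77:304--313, 1982.

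\bibitem{GONG15} M. Gong, K. Zhang, B. Sch\"olkopf, D. Tao and P. Geiger. Discovering temporal causal relations from subsampled data. In {\it Proc. ICML}, 2015.

\bibitem{GRAN69} C.W.J. Granger. Investigating causal relations by econometric models and cross-spectral methods. {\it Econometrica}, 37:424--438, 1969.

\bibitem{NOV23} L. Novelli, L. Barnett, A. Seth and A. Razi. Minimum-phase property of the hemodynamic response function, and implications for Granger causality in fMRI. arXiv:2312.01833, 2023.

\bibitem{ROCK70} R.T. Rockafellar. {\it Convex Analysis}. Princeton University Press, 1970.

\bibitem{ROZ67} Yu.A. Rozanov. {\it Stationary Random Processes}. Holden-Day, 1967.

\bibitem{SIMS71} C.A. Sims. Discrete approximations to continuous time distributed lags in econometrics. {\it Econometrica}, 39:545--563, 1971.

\bibitem{SIMS72} C.A. Sims. Money, income, and causality. {\it Amer. Econ. Rev.}, 62:540--552, 1972.

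\bibitem{SOLO15} V. Solo. State space methods for Granger-Geweke causality measures. arXiv:1501.04663, 2015. Theorem numbers refer to this version. See also {\it Neural Computation}, 28:914--949, 2016.

\bibitem{TANK19} A. Tank, E.B. Fox and A. Shojaie. Identifiability and estimation of structural vector autoregressive models for subsampled and mixed-frequency time series. {\it Biometrika}, 106:433--452, 2019.

\end{thebibliography}

\end{document}
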